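\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}{Claim}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Class}{\mathfrak{C}}
\newcommand{\Forests}{\mathfrak{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\FOMOD}{\mathrm{FO{+}MOD}_m}
\newcommand{\modex}{\exists^{0\,\mathrm{mod}\,m}}
\newcommand{\size}[1]{\lVert #1\rVert}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\dcup}{\mathbin{\dot{\cup}}}

\title{A short proof of the extension preservation theorem\\
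for bounded degree structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a class of finite structures of bounded degree that is closed under
induced substructures and disjoint unions. Harwath, Heimberg and Schweikardt
showed that a first-order sentence with modulo $m$ counting quantifiers that is
preserved under extensions on such a class can be translated into an
existential first-order sentence in 5-fold exponential time. We give a short
proof of their theorem. Its combinatorial part consists of a greedy selection
and an inclusion--exclusion identity, followed by one application of Hanf
locality.

The proof also gives a better running time, which is 4-fold exponential and
independent of $m$. A separate example shows that four exponentials are needed,
already for first-order sentences on binary forests.
\end{abstract}

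\section{Introduction}\label{sec:intro}

An existential sentence stays true when new elements are added to a model. By
the \emph{\L{}o\'s-Tarski theorem}, every first-order sentence that is
\emph{preserved under extensions} in this sense is equivalent to an existential
one. The theorem is false if only finite structures are admitted \cite{Tai59}.

Atserias, Dawar and Grohe \cite{ADG08} recovered it for several classes of
finite structures, among them all classes of bounded degree that are closed
under induced substructures and disjoint unions. Their method was generalised
by Lopez \cite{Lop22} and carried over to certain dense classes by
Eleftheriadis \cite{Ele25}. These proofs work with logical types of
neighbourhoods. They reach beyond bounded degree, but they concern plain
first-order logic ($\FO$) and do not aim at elementary bounds. For
\emph{acyclic} structures of bounded degree, Dawar, Grohe, Kreutzer and
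Schweikardt \cite{DGKS07} bounded the size of the existential sentence by a
5-fold exponential function.

The first main theorem of Harwath, Heimberg and Schweikardt
\cite[Theorem~3.1]{HHS15} drops acyclicity, admits modulo $m$ counting
quantifiers in the input, and constructs the existential sentence in 5-fold
exponential time. The difficult part is a bound on the size of minimal models.
To prove it, they find many isomorphic neighbourhoods whose radius exceeds the
number of isomorphism types occurring in Hanf's theorem. They cut concentric
rings out of these neighbourhoods, and they track the frequent types along a
sequence of structures that are alternately substructures and extensions of the
given model.

Our main result (Theorem~\ref{thm:main}) is this theorem with a shorter proof
and a better bound.
(1)~The proof needs neither the large neighbourhoods nor the rings nor the
alternating sequence. It picks one small substructure greedily and compares it
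with one explicit extension.
(2)~The running time is 4-fold instead of 5-fold exponential.
(3)~Neither the size of minimal models nor the running time grows with $m$.
The only result we use without proof is Nurmonen's version \cite{Nur00} of
Hanf's theorem, on which \cite{HHS15} relies as well.

Several ideas are inherited. The plan of matching a substructure with a
disjoint extension goes back to \cite{ADG08}, and so does the idea of enlarging
a small exceptional set until everything outside it occurs often. The use of
Nurmonen's theorem for this plan is from \cite{HHS15}. The final passage from
small models to a sentence follows \cite{DGKS07,HHS15}; we include its proof.
What we add is to let the exceptional set absorb \emph{induced copies} of
neighbourhood types, and to count types exactly. Working with copies takes care
of all the new types that arise when elements are deleted. Exact counting makes
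the congruences modulo $m$ automatic.

We complement the upper bound by a 4-fold exponential lower bound
(Theorem~\ref{thm:lower}). Together they close the gap between three and five
exponentials that was left open in \cite[Section~6]{HHS15}. The lower bound
plays no role in the proof of the main result.

Section~\ref{sec:prelim} collects notation. Section~\ref{sec:upper} contains
the whole proof of the main result, Section~\ref{sec:lower} proves the lower
bound, and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

Our setting is that of \cite{HHS15}. We put $[i,j]:=\{i,\ldots,j\}$ and take
logarithms to base $2$.

\subsection{Structures and formulas}

Throughout, $\sigma$ is a non-empty finite relational signature, and
$\size{\sigma}$ is the sum of its arities. Structures are finite
$\sigma$-structures, and classes of structures are closed under isomorphism.
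The universe $A$ of a structure $\A$ is non-empty. For $Z\subseteq A$, the
substructure induced by $Z$ is $\A[Z]$, and $\A-Z:=\A[A\setminus Z]$. We call
$\A$ an \emph{extension} of $\A[Z]$.

The logic $\FOMOD$, for $m\geq2$, adds to $\FO$ the formulas $\modex x\,\chi$,
which say that $m$ divides the number of elements $x$ satisfying $\chi$. The
\emph{quantifier rank} counts quantifiers of both kinds, and $\size{\phi}$ is
the number of symbols of $\phi$. A sentence is \emph{existential} if it is a
block of quantifiers $\exists$ followed by a quantifier-free formula. It is
\emph{preserved under extensions on} a class $\Class$ if its truth passes from
each structure in $\Class$ to all extensions of that structure in $\Class$.

\subsection{Bounded structures and spheres}

Two distinct elements of $\A$ are adjacent if they occur together in a tuple of
some relation of $\A$. The set of elements at distance at most $r$ from $a$ is
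$N_r^{\A}(a)$, and $N_r^{\A}(Y):=\bigcup_{a\in Y}N_r^{\A}(a)$. Distances cannot
shrink when we pass to an induced substructure.

Fix a time-constructible, strictly increasing function $\nu\colon\NN\to\NN$. We
call $\A$ \emph{$\nu$-bounded} if $|N_r^{\A}(a)|\leq\nu(r)$ for all $r$ and
$a$. We may assume $\nu(0)\geq1$, so that $\nu(r)>r$. For instance, structures
of degree at most $d$, where $d\geq 2$, are $\nu$-bounded for $\nu(r)=d^{r+1}$.

An \emph{$r$-sphere} is a pair $(\B,b)$ with $B=N_r^{\B}(b)$, taken up to
isomorphism. An element $a$ of $\A$ \emph{realises} the $r$-sphere
$(\A[N_r^{\A}(a)],a)$. Since $N_r^{\A[Z]}(a)\subseteq N_r^{\A}(a)$, and every
tuple that witnesses an edge on a path of length at most $r$ from $a$ lies
inside $N_r^{\A}(a)$, we have for all $a\in Z\subseteq A$:
\begin{equation}\label{eq:local}
  \text{the $r$-sphere realised by $a$ in $\A[Z]$ depends on $Z$ only through
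  $Z\cap N_r^{\A}(a)$.}
\end{equation}

\subsection{Disjoint unions}

We write $\A\dcup\B$ for the disjoint union, and $k\cdot\A$ for the disjoint
union of $k$ structures isomorphic to $\A$. Once $r$ is fixed, $\#\A$ denotes
the vector that lists, for every $r$-sphere, how many elements of $\A$ realise
it. Clearly,
\[
  \#(\A\dcup\B)\ =\ \#\A+\#\B .
\]
By convention, $\#\A[\emptyset]=0$, and a summand $\A[\emptyset]$ in a disjoint
union is omitted.

\section{Preservation under extensions}\label{sec:upper}

In this section, $\Class$ is an arbitrary class of $\nu$-bounded structures
that is closed under induced substructures and disjoint unions.

\subsection{Statement of the main result}

\begin{thm}\label{thm:main}
  From an $\FOMOD$-sentence $\phi$ of quantifier rank $q$ one can compute, in
  time
  \begin{equation}\label{eq:time}
    \size{\phi}\cdot 2^{2^{\nu(3^q)^{O(\size{\sigma})}}},
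  \end{equation}
  an existential $\FO$-sentence that is equivalent to $\phi$ on $\Class$
  whenever $\phi$ is preserved under extensions on $\Class$. The constant in
  the $O$-notation is independent of $\sigma$, $m$ and $\Class$.
\end{thm}

Theorem~3.1 of \cite{HHS15} is the same statement with the time bound
\[
  \size{\phi}\cdot
  2^{(\log m)^2\cdot\nu\bigl(2^{\nu(3^q)^{O(\size{\sigma})}}\bigr)^{O(\size{\sigma})}} .
\]
It follows from Theorem~\ref{thm:main}, because $\log m\geq1$ and
$\nu(x)\geq x$. Suppose that $\sigma$ consists of the symbols in $\phi$. For
polynomial $\nu$, both bounds are 3-fold exponential in $\size{\phi}$. For
structures of degree at most a fixed $d\geq3$, the older bound is 5-fold
exponential, whereas \eqref{eq:time} is at most
\[
  2^{2^{d^{2^{O(\size{\phi})}}}} .
\]

\subsection{Notes on the proof of Theorem~\ref{thm:main}}

We show that every model of $\phi$ in $\Class$ contains a small model, and then
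write down a sentence saying that a small model is present. The first step uses
the following theorem, which we quote in the form given in
\cite[Theorem~3.3]{HHS15}.

\begin{thm}[Nurmonen {\cite[Theorem~3.4]{Nur00}}]\label{thm:hanf}
  Let $m\geq2$ and $q\geq0$, and let $\A$ and $\B$ be structures in which the
  $3^q$-neighbourhood of each element has fewer than $e$ elements. Suppose that
  for every $3^q$-sphere, its numbers of realisations in $\A$ and in $\B$ are
  congruent modulo $m$, and are either equal or both at least $qe+1$. Then $\A$
  and $\B$ satisfy the same $\FOMOD$-sentences of quantifier rank at most $q$.
\end{thm}

For the rest of the section, we fix $q$ and let
\[
  r:=3^q,\qquad n:=\nu(r),\qquad t:=q(n+1)+1,\qquad
  s:=n\cdot2^{n^{\size{\sigma}}},\qquad K:=s\,t\,n^{3s+2}.
\]
Note that $n\geq2$, and that $t$ is the threshold of Theorem~\ref{thm:hanf} for
$\nu$-bounded structures. From now on, a \emph{sphere} is an $r$-sphere with at
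most $n$ elements; no other $r$-spheres occur in $\nu$-bounded structures.
There are at most $s$ spheres, since we may take the universe to be $[1,k]$
with $k\leq n$ and the centre to be $1$.

\subsection{Small submodels}

\begin{thm}\label{thm:small}
  Let $\phi$ be an $\FOMOD$-sentence of quantifier rank $q$ that is preserved
  under extensions on $\Class$. Every model $\A\in\Class$ of $\phi$ has an
  induced substructure with at most $K$ elements that is a model of $\phi$.
\end{thm}

The proof rests on two lemmas, neither of which mentions logic.

\begin{lem}[Selection]\label{lem:select}
  In every $\nu$-bounded structure $\A$ there are sets $W,X\subseteq A$ with
  $N_{2r}^{\A}(W)\subseteq X$ and $|X|\leq K$ such that every sphere realised
  in $\A-W$ is realised at least $t$ times in $\A[X]$.
\end{lem}

\begin{lem}[Inclusion--exclusion]\label{lem:count}
  If $W,X\subseteq A$ and $N_{2r}^{\A}(W)\subseteq X$, then
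  \[
    \#\A+\#\A[X\setminus W]\ =\ \#\A[X]+\#(\A-W).
  \]
\end{lem}

We derive the theorem first and prove the lemmas afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
  Take $W$ and $X$ from Lemma~\ref{lem:select}. The set $X$ is non-empty: it
  contains $W$, and if $W=\emptyset$, then $\A[X]$ realises the spheres of
  $\A$. The structure
  \[
    \B\ :=\ \A\ \dcup\ \A[X\setminus W]\ \dcup\ (m-1)\cdot(\A-W)
  \]
  belongs to $\Class$ and extends $\A$, so $\B\models\phi$. By
  Lemma~\ref{lem:count},
  \[
    \#\B\ =\ \#\A[X]+m\cdot\#(\A-W).
  \]
  Hence the entries of $\#\B$ and $\#\A[X]$ are congruent modulo $m$. They
  differ only at spheres realised in $\A-W$, and there both are at least $t$.
  Theorem~\ref{thm:hanf} gives $\A[X]\models\phi$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:select}]
  All neighbourhoods are taken in $\A$. A \emph{copy} of a sphere $\tau$ is a
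  set $P\subseteq A$ such that $(\A[P],a)\cong\tau$ for some $a\in P$. We do
  not require that $P=N_r(a)$. If $P$ avoids $N_1(Y)$, then
  $\A[Y\cup P]=\A[Y]\dcup\A[P]$. So adding $P$ to $Y$ creates a new realisation
  of $\tau$ and destroys no realisation of any sphere.

  Let $X_0:=\emptyset$ and $W_i:=N_1(X_{i-1})$ for $i\geq 1$, where $X_i$ is
  built in \emph{round} $i$ as follows. Start with $Y:=N_{2r}(W_i)$. For each
  sphere $\tau$ in turn, make $t$ attempts to add to the current set $Y$ a copy
  of $\tau$ that avoids $N_1(Y)$. An attempt fails only if there is no such
  copy. Let $X_i$ be the final set $Y$.

  Say that $\tau$ \emph{spoils} round $i$ if it is realised in $\A-W_i$, but
  fewer than $t$ times in $\A[X_i]$. In this case some copy of $\tau$ avoids
  $W_i$. Moreover, an attempt for $\tau$ has failed, so every copy of $\tau$
  meets $N_1(X_i)=W_{i+1}$. Since $W_1\subseteq W_2\subseteq\cdots$, each sphere
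  spoils at most one round. Thus some round $i\leq s+1$ is unspoiled, and we
  let $W:=W_i$ and $X:=X_i$.

  Taking an $r$-neighbourhood multiplies the size of a set by at most $n$, and
  $2r+1\leq3r$. Hence $|X_j|\leq n^3\,|X_{j-1}|+stn$ for all $j\geq1$, and so
  $|X|\leq stn\,(1+n^3+\cdots+n^{3s})\leq K$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
  Fix $a\in A$ and let $U:=N_r^{\A}(a)$. By \eqref{eq:local}, the contribution
  of $a$ to $\#\A[Z]$, which is zero if $a\notin Z$, depends only on $Z\cap U$.
  If $U$ avoids $W$, then on $U$ the set $A$ agrees with $A\setminus W$, and
  $X\setminus W$ agrees with $X$. Otherwise
  $U\subseteq N_{2r}^{\A}(W)\subseteq X$. Then on $U$ the set $A$ agrees with
  $X$, and $X\setminus W$ agrees with $A\setminus W$. In both cases, $a$
  contributes the same to both sides of the equation.
\end{proof}

\subsection{The existential sentence: Proof of Theorem~\ref{thm:main}}

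What remains is to unfold the quantifiers of $\phi$ over a list of variables,
as in \cite[Lemma~8.4]{DGKS07}. The treatment of counting quantifiers by
halving is taken from \cite[Section~3.3]{HHS15}.

\begin{lem}\label{lem:sentence}
  From $L\geq1$ and an $\FOMOD$-sentence $\phi$ of quantifier rank $q$ one can
  compute, in time $\size{\phi}\cdot2^{O((q+1)L^2)}$, an existential
  $\FO$-sentence $\psi$ that holds in a structure iff $\phi$ holds in one of
  its induced substructures with at most $2^L$ elements.
\end{lem}

\begin{proof}
  Let $M:=2^L$. On structures with at most $M$ elements, all moduli greater
  than $M$ define the same quantifier, so we may assume $m\leq M+1$. Take new
  variables $y_1,\ldots,y_M$. We translate formulas $\chi(\ov y)$ into
  quantifier-free formulas $\chi^*(\ov y)$ such that, for all $\A$ and
  $\ov a\in A^M$,
  \[
    \A\models\chi^*[\ov a]
    \qquad\text{iff}\qquad
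    \A[\{a_1,\ldots,a_M\}]\models\chi[\ov a].
  \]
  Then $\psi:=\exists y_1\cdots\exists y_M\,\phi^*$ is as required.

  The translation keeps atoms and commutes with Boolean connectives. Let
  $\chi_j$ result from $\chi$ by substituting $y_j$ for the free occurrences of
  $x$. We translate $\exists x\,\chi$ into $\bigvee_j\chi_j^*$ and
  $\forall x\,\chi$ into $\bigwedge_j\chi_j^*$. For $\modex x\,\chi$ we have to
  count the true formulas among
  \[
    \theta_j\ :=\ \chi_j^*\wedge\bigwedge_{i<j}\neg\,y_i{=}y_j
    \qquad(j\in[1,M]).
  \]
  For $p\in\mathbb{Z}/m\mathbb{Z}$, the following formula $\gamma_{I,p}$ says
  that the number of true $\theta_j$ with $j\in I$ is $p$ modulo $m$. If
  $I=\{j\}$, it is $\neg\theta_j$ for $p=0$, it is $\theta_j$ for $p=1$, and it
  is $\neg\,y_1{=}y_1$ otherwise. If $I$ is an interval with halves $I'$ and
  $I''$, it is $\bigvee_{p'}(\gamma_{I',p'}\wedge\gamma_{I'',p-p'})$. We
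  translate $\modex x\,\chi$ into $\gamma_{[1,M],0}$.

  This last recursion has $(2m)^L$ leaves. So each quantifier multiplies the
  size by at most $O(M\cdot(2m)^L)\leq 2^{O(L^2)}$, and writing out $\psi$ by
  following the recursion takes time $\size{\phi}\cdot2^{O((q+1)L^2)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Output the sentence $\psi$ of Lemma~\ref{lem:sentence} for
  $L:=\lceil\log K\rceil$. Since $q<n\leq s$ and $t\leq n^2$, we have
  $L=O(s\log n)$ and $(q+1)L^2\leq s^{O(1)}\leq2^{n^{O(\size{\sigma})}}$. This
  gives \eqref{eq:time}.

  Let $\phi$ be preserved under extensions on $\Class$, and let $\A\in\Class$.
  If $\A\models\phi$, then $\A\models\psi$ by Theorem~\ref{thm:small}. If
  $\A\models\psi$, then $\phi$ holds in an induced substructure of $\A$. This
  substructure belongs to $\Class$, so $\A\models\phi$.
\end{proof}

\begin{rem}
  If $\phi$ is even preserved under homomorphisms on $\Class$, then $K$ can be
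  replaced by $sn$ in Theorem~\ref{thm:small}. For each sphere realised in
  $\A$, choose one realisation $a$. Let $X$ be the union of the sets
  $N_r^{\A}(a)$, and let $\HH$ be the disjoint union of the structures
  $t\cdot\A[N_r^{\A}(a)]$. The extension $\HH\dcup m\cdot\A$ of $\A$ satisfies
  $\phi$. By Theorem~\ref{thm:hanf}, so does $\HH$, and $\HH$ maps
  homomorphically to $\A[X]$. This variant of an argument of Ajtai and Gurevich
  \cite{AG94} recovers the bound on minimal models behind the second
  preservation theorem of \cite{HHS15}.
\end{rem}

\section{A lower bound}\label{sec:lower}

Let $\Forests$ be the class of finite \emph{ordered binary forests} over
$\{E_0,E_1,V\}$. These are disjoint unions of rooted trees in which every child
is either a left or a right child, and every node has at most one child of each
kind. The relations $E_0$ and $E_1$ lead to the left and the right child, and
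$V$ is an arbitrary set of nodes. The class $\Forests$ has degree at most $3$
and is closed under induced substructures and disjoint unions. For such
forests, a 3-fold exponential lower bound is proved in
\cite[Section~5.2]{HHS15}.

\begin{thm}\label{thm:lower}
  For each $h\geq1$ there is an $\FO$-sentence $\phi_h$ of size $O(h)$ that is
  preserved under extensions on $\Forests$, and such that every existential
  sentence equivalent to $\phi_h$ on $\Forests$ has at least
  $2^{2^{2^{2^h}}}-1$ quantifiers.
\end{thm}

As in \cite{FG04,HHS15}, we encode 3-fold exponentially many numbers by binary
trees. The sentences of \cite{HHS15} force each number to occur once. Ours
force the number $i$ to occur $2^i$ times in a suitable minimal model.

\begin{proof}
  Let $D:=2^h$ and $\ell:=2^{2^D}$. For a node $a$ and a word
  $w\in\{0,1\}^*$, let $aw$ be the node reached from $a$ by following $w$, if
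  it exists. Call $a$ \emph{labelled} if $aw$ exists for all $w\in\{0,1\}^D$.
  Its \emph{label} $\lambda(a)\in[0,\ell-1]$ has one binary digit for each such
  $w$, in lexicographic order and most significant digit first; the digit is
  $1$ iff $aw\in V$. A labelled node keeps its label in every extension in
  $\Forests$.

  For $i<\ell$, the set $\{aw:|w|\leq i\}$ is an \emph{$i$-tree} with root $a$
  if each of these nodes $aw$ exists and has label $|w|$. Consider the
  following property of forests:
  \begin{itemize}
  \item[(P)] For some $i$ there is an $i$-tree $T$ such that $i=\ell-1$ or some
    node outside $T$ has label $i$.
  \end{itemize}
  Clearly, (P) is preserved under extensions on $\Forests$.

  Let $\T$ be the complete binary tree of height $\ell-1+D$, with $V$ chosen so
  that all nodes of depth $i<\ell$ have label $i$. This is possible because the
  sets $\{aw:|w|=D\}$ are pairwise disjoint. Then $\T$ satisfies (P). An induced
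  substructure of $\T$ has at most $2^i$ nodes with label $i$, and an $i$-tree
  contains that many. So the substructure satisfies (P) only if it contains an
  $(\ell-1)$-tree, which has $2^\ell-1$ nodes. An existential sentence with $k$
  quantifiers that holds in $\T$ also holds in an induced substructure with at
  most $k$ nodes. If it defines (P) on $\Forests$, then $k\geq2^\ell-1$.

  It remains to define (P) by a sentence $\phi_h$ of size $O(h)$. A labelled
  node $x$ is \emph{deficient} if $\lambda(x)<\ell-1$ and $x$ does not have two
  children with label $\lambda(x)+1$. It is an \emph{orphan} if it has no
  parent with label $\lambda(x)-1$.

  \begin{clm}\label{clm:equivalent}
    A forest satisfies \textup{(P)} iff it has a node $a$ with label $0$ such
    that for every deficient node $x$ there is an orphan $y\neq a$ with
    $\lambda(y)\leq\lambda(x)$.
  \end{clm}

  \noindent\emph{Proof of Claim~\ref{clm:equivalent}.}
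  Given such a node $a$, let $i$ be the least label of an orphan other than
  $a$, or $i:=\ell-1$ if there is none. No node with label below $i$ is
  deficient, so $a$ is the root of an $i$-tree. This tree contains no orphan
  other than $a$, and (P) follows.

  Conversely, let $T$ be an $i$-tree as in (P), let $a$ be its root, and let
  $x$ be deficient. Some labelled node $y\notin T$ satisfies
  $\lambda(y)\leq\min\{i,\lambda(x)\}$. Indeed, if $\lambda(x)<i$, we can take
  $y=x$. Otherwise $i\leq\lambda(x)<\ell-1$, and (P) supplies $y$. Choose such
  a node $y$ with least label. A parent of $y$ with label $\lambda(y)-1<i$
  would belong to $T$ by minimality, and then so would $y$. Hence $y$ is an
  orphan, and $y\neq a$.

  \begin{clm}\label{clm:short}
    On $\Forests$, the condition in Claim~\ref{clm:equivalent} is expressed by
    an $\FO$-sentence of size $O(h)$.
  \end{clm}

  \noindent\emph{Proof of Claim~\ref{clm:short}.}
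  We use the standard doubling trick. If $\alpha(\ov x,\ov y)$ defines a binary
  relation on tuples, then
  \[
    \exists\ov z\,\forall\ov u\,\forall\ov v\,
    \bigl((\ov u\,\ov v=\ov x\,\ov z\ \vee\ \ov u\,\ov v=\ov z\,\ov y)
    \rightarrow\alpha(\ov u,\ov v)\bigr)
  \]
  defines the composition of this relation with itself. Apply this $h$ times to
  $x{=}u\vee E_0(x,u)\vee E_1(x,u)$, and $h$ times to
  $\bigvee_{b\in\{0,1\}}(E_b(x,u)\wedge E_b(y,v))$. We obtain formulas of size
  $O(h)$ with the following meaning:
  \begin{align*}
    \delta(x,u)&:\quad u=xw\text{ for some $w$ with }|w|\leq D,\\
    \pi(x,y,u,v)&:\quad u=xw\text{ and }v=yw\text{ for some $w$ with }|w|=D.
  \end{align*}
  A node $x$ is labelled iff each $u$ with $\delta(x,u)\wedge\neg\pi(x,x,u,u)$
  has two children. The formula $\pi$ pairs the corresponding digits of two
  labelled nodes. Among the digits of one node, $u$ precedes $u'$ iff some node
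  has a left child $z$ and a right child $z'$ with
  $\delta(z,u)\wedge\delta(z',u')$.

  Now $\lambda(x)=0$ and $\lambda(x)=\ell-1$ say that all digits of $x$ are $0$
  and $1$, respectively. We have $\lambda(x)<\lambda(y)$ iff at some position
  $x$ has digit $0$, $y$ has digit $1$, and all earlier digits agree. We have
  $\lambda(x)+1=\lambda(y)$ iff, in addition, all later digits are $1$ for $x$
  and $0$ for $y$. So the condition in Claim~\ref{clm:equivalent} can be
  written with a constant number of occurrences of $\delta$ and $\pi$ and a
  constant number of further symbols. This proves Claim~\ref{clm:short} and the
  theorem.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

On classes of bounded degree that are closed under induced substructures and
disjoint unions, an $\FOMOD$-sentence that is preserved under extensions can be
made existential in 4-fold exponential time. By Theorem~\ref{thm:lower}, no
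3-fold exponential bound holds for all such classes. In particular, the $s+1$
rounds of Lemma~\ref{lem:select}, which cause the fourth exponential, reflect a
real feature of the problem.

We have not touched the Feferman-Vaught decompositions of \cite{HHS15}, for
which matching bounds are given there. Nor do our arguments close the gap
between three and four exponentials that \cite{HHS15} leaves for preservation
under homomorphisms.

\begin{thebibliography}{DGKS07}

\bibitem[ADG08]{ADG08}
A.~Atserias, A.~Dawar, and M.~Grohe.
Preservation under extensions on well-behaved finite structures.
\emph{SIAM J. Comput.}, 38(4):1364--1381, 2008.

\bibitem[AG94]{AG94}
M.~Ajtai and Y.~Gurevich.
Datalog vs first-order logic.
\emph{J. Comput. Syst. Sci.}, 49(3):562--588, 1994.

\bibitem[DGKS07]{DGKS07}
A.~Dawar, M.~Grohe, S.~Kreutzer, and N.~Schweikardt.
Model theory makes formulas large.
In \emph{Proc. ICALP 2007}, LNCS 4596, pages 913--924, 2007.
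Lemma numbering as cited in \cite{HHS15}.

\bibitem[Ele25]{Ele25}
I.~Eleftheriadis.
Extension preservation on dense graph classes.
In \emph{Proc. CSL 2025}, LIPIcs 326, article 7, 2025. arXiv:2408.02388.

\bibitem[FG04]{FG04}
M.~Frick and M.~Grohe.
The complexity of first-order and monadic second-order logic revisited.
\emph{Ann. Pure Appl. Logic}, 130:3--31, 2004.

\bibitem[HHS15]{HHS15}
F.~Harwath, L.~Heimberg, and N.~Schweikardt.
Preservation and decomposition theorems for bounded degree structures.
\emph{Log. Methods Comput. Sci.}, 11(4:17):1--44, 2015. arXiv:1511.05888.

\bibitem[Lop22]{Lop22}
A.~Lopez.
When locality meets preservation.
In \emph{Proc. LICS 2022}, 2022. arXiv:2204.02108.

\bibitem[Nur00]{Nur00}
J.~Nurmonen.
Counting modulo quantifiers on finite structures.
\emph{Inf. Comput.}, 160:62--87, 2000.

\bibitem[Tai59]{Tai59}
W.~W. Tait.
A counterexample to a conjecture of Scott and Suppes.
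\emph{J. Symb. Logic}, 24(1):15--16, 1959.

\end{thebibliography}

\end{document}
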